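\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Higher Diagonals on the Permutahedra, Multiplihedra and Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Saneblidze--Umble diagonal $\Delta_P$ on the permutahedra to an
$A_\infty$-coalgebra structure $\{\Delta_k\}$, given by a closed formula with
coefficients $\pm1$ and no cancellation. The formula applies to every convex
polytope and commutes with the projections onto the multiplihedra and
associahedra. We show that on a zonotope each $\Delta_k$ has as few components
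as its predecessors allow; in particular, no diagonal on $P_n$ has fewer
components than $\Delta_P$. Finally, we classify the diagonals on $P_n$ that
attain this bound and show that exactly four families of them are
comultiplicative.
\end{abstract}
\maketitle

\section{Introduction}

A diagonal on a polytope is a chain map from its cellular chains to their
tensor square that respects faces and sends each vertex $p$ to $p\otimes p$.
The main theorem of Saneblidze and Umble \cite{SU} asserts that their explicit
formula $\Delta_P$ is a diagonal on the permutahedron $P_n$. Since $\Delta_P$
is not coassociative, this is only the first of the relations that define an
$A_\infty$-coalgebra. Acyclic carriers show that the remaining relations can
be solved, but give no formula. In this paper we solve all of them in closed
form, over the integers and on every convex polytope (Theorem \ref{main}).

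On $P_n$ the answer is as follows. Draw $n$ lines in the plane with prescribed
generic slopes and arbitrary intercepts. A vertical line meets them in an
ordered partition, that is, in a face of $P_n$. Apart from the two primitive
terms of $\Delta_2$, the components of $\Delta_k$ on the top cell are the
sequences of $k$ faces of positive dimension, of total dimension $n+k-3$, that
can be read from left to right in some such drawing.

These formulas cannot be shortened. On any zonotope, $\Delta_k$ has the least
number of components among all solutions of the $k$-th relation (Theorem
\ref{minimal}). For $k=2$ this is the sharp lower bound $2(n+1)^{n-2}$ for
every diagonal on $P_n$. We then find all diagonals on $P_n$ that are minimal
on every face (Theorem \ref{classify}). It is remarked without proof in
\cite[Section 3]{SU} that minimality and compatibility with the projection to
the cube determine $\Delta_P$. This turns out to fail for every $n\geq4$. If
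one also requires comultiplicativity, exactly two families remain (Theorem
\ref{four}).

The operation $\Delta_2$ is known. It is the displacement rule of Fulton and
Sturmfels \cite{FS}, developed as the \emph{geometric diagonal} by Masuda,
Thomas, Tonks and Vallette \cite{MTTV} and by Laplante-Anfossi \cite{LA}.
Delcroix-Oger, Laplante-Anfossi, Pilaud and Stoeckl \cite{DLPS} proved that
$\Delta_P$ is geometric, counted its components, and found the four
comultiplicative families of geometric diagonals. On the associahedra, Markl
and Shnider \cite{MS} proved that no operadic diagonal is coassociative. The
closest work on higher operations is that of Arkhipov and Poliakova \cite{AP},
who trace the problem to Loday. They conjecture a formula over $\mathbb{F}_2$
for \emph{short} polytopes, a class that excludes the associahedra, and verify
it for simplices, cubes and polygons. Our proof uses the monotone path
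polytopes of Billera and Sturmfels \cite{BS}; the relation between cellular
strings and the cobar construction goes back to Baues \cite{Baues}, see
\cite{BKS}. The idea of obtaining a differential from polytopes whose faces
factor as products was used for secondary polytopes by Kapranov, Kontsevich
and Soibelman \cite{KKS}.

Section 2 treats cellular strings. The operations $\Delta_k$ are constructed
in Section 3 and projected to the multiplihedra and associahedra in Section 4.
Minimality is proved in Section 5, minimal diagonals are classified in Section
6, and Section 7 gives an application to cochains. For $k\geq3$ we do not
claim that $\Delta_k$ is comultiplicative, and so we do not lift it to
permutahedral sets.

\section{The Permutahedra and Cellular Strings}

Let $X$ be a convex polytope in a finite dimensional real vector space $W$.
For a face $H$ and $y\in W^*$, let $H^y$ be the face of $H$ on which $y$ is
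maximal. The linear subspace $L_H$ parallel to $H$ is the \emph{flat} of $H$.
Cellular chains $C_*(X)$ have coefficients in a commutative ring with
$1\neq0$.

The permutahedron $P_n\subset\mathbb{R}^n$ is a translate of the Minkowski sum
of the segments $[e_i,e_j]$, $i<j$. Its face $U_1|\cdots|U_p$ is $P_n^y$,
where $y$ is constant on the blocks $U_i$ and increases strictly from $U_1$ to
$U_p$. The flat of this face is spanned by the $e_i-e_j$ with $i$ and $j$ in a
common block. Thus flats of $P_n$ correspond to unordered partitions of
$\underline{n}=\{1,\ldots,n\}$.

\begin{definition}
A functional $v\in W^*$ is \underline{generic} if it is non-constant on each
edge of $X$ and, for every set $\{L_1,\ldots,L_r\}$ of non-zero flats, the
linear map
\[
A_v:W^*\oplus\mathbb{R}^r\rightarrow L_1^*\oplus\cdots\oplus L_r^*,\qquad
A_v(x,t)=\big((x+t_iv)|_{L_i}\big)_i,
\]
has the largest rank that occurs as $v$ varies.
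\end{definition}

Generic functionals form the complement of a proper algebraic subset of $W^*$.
Fix a generic $v$. Let $\min H$ and $\max H$ be the vertices of $H$ at which
$v$ is least and greatest, and write $L^0=L\cap\ker v$.

The following lemma is a form of Lov\'asz's theorem on generic hyperplane
sections of a family of subspaces \cite{Lovasz}. We prove it directly.

\begin{lemma}\label{indep}
Let $L_1,\ldots,L_r$ be non-zero flats and let $t_1,\ldots,t_r$ be distinct
numbers. If $x+t_iv$ vanishes on $L_i$ for each $i$, then the sum
$L_1^0+\cdots+L_r^0$ is direct.
\end{lemma}

\begin{proof}
The $L_i$ are distinct, since $v$ vanishes on none of them. Let $w\in W^*$.
The rank of $A_{v+sw}$ is constant for small $s$, so $(x,t)$ extends to a
smooth curve $(x(s),t(s))\in\ker A_{v+sw}$. Differentiating at $s=0$, we find
that $x'+t_i'v+t_iw$ vanishes on $L_i$.

Suppose that $\sum u_i=0$ with $u_i\in L_i^0$. Evaluating at $u_i$ and summing
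over $i$ gives $w(\sum t_iu_i)=0$. Since $w$ is arbitrary, $\sum t_iu_i=0$.
This is a relation of the same kind, so $\sum t_i^mu_i=0$ for all $m\geq0$.
The Vandermonde matrix is invertible, hence all $u_i=0$.
\end{proof}

\begin{definition}
Given a face $H$ and $x\in W^*$, let $t_1<\cdots<t_r$ be the values of $t$ for
which $H^{x+tv}$ is not a vertex, and put $G_i=H^{x+t_iv}$. The sequence
$(G_1,\ldots,G_r)$ is the \underline{string} of $x$ in $H$.
\end{definition}

These are the coherent cellular strings of \cite{BKS}. The $G_i$ are the
preimages of the upper edges of the planar shadow $(v,x)(H)$, read from left
to right. Hence, when $\dim H>0$,
\begin{equation}\label{ends}
\min G_1=\min H,\qquad\max G_i=\min G_{i+1},\qquad\max G_r=\max H.
\end{equation}

Let $\Lambda\subset\mathbb{R}$ consist of one number strictly between each two
consecutive values of $v$ on the vertices of $X$. The \emph{monotone path
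polytope} of $H$ is the Minkowski sum
\[
\Sigma(H)=\sum_{\lambda\in\Lambda\cap v(H)}H\cap v^{-1}(\lambda).
\]
When $\dim H>0$ it is parallel to $L_H^0$ and has dimension $\dim H-1$. When
$H$ is a vertex, $\Sigma(H)$ is a point and the only string is empty. Part (1)
below is due to Billera and Sturmfels \cite{BS}.

\begin{proposition}\label{factor}
Let $(G_1,\ldots,G_r)$ be the string of $x$ in $H$.
\begin{enumerate}
\item $\Sigma(H)^x=\Sigma(G_1)+\cdots+\Sigma(G_r)$, and this gives a bijection
between faces of $\Sigma(H)$ and strings in $H$.
\item This sum is a Cartesian product, of dimension $\sum(\dim G_i-1)$. The
string of a product of faces of the $\Sigma(G_i)$ is the concatenation of
their strings.
\end{enumerate}
\end{proposition}

\begin{proof}
On the slice $H\cap v^{-1}(\lambda)$ the functionals $x$ and $x+t_iv$ differ
by a constant. So if $\lambda\in v(G_i)$, then $x$ is maximal on this slice
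exactly along $G_i\cap v^{-1}(\lambda)$. Summing over $\lambda$ gives the
formula. A face of a Minkowski sum determines the corresponding faces of the
summands, and $G_i$ is the smallest face containing $G_i\cap v^{-1}(\lambda)$.
Hence the face determines the string.

The sum is a product by Lemma \ref{indep}. Each of its faces has the form
$\sum_i\Sigma(G_i)^y=\Sigma(H)^{x+\delta y}$ with $\delta>0$ small. Comparing
slices shows that the string of $x+\delta y$ in $H$ is the concatenation of
the strings of $y$ in the $G_i$.
\end{proof}

Orient each flat once and for all, with $v$ increasing along each line, and
give each face the orientation of its flat. Orient $L^0$ so that a vector
$u\in L$ with $v(u)>0$, followed by a positive basis of $L^0$, is a positive
basis of $L$. This orients $\Sigma(H)$. Its faces receive the product
orientations.

\section{Higher Diagonals on the Permutahedra}

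In this section we construct the operations $\Delta_k$ on an arbitrary
polytope $X$. Let $\Omega$ be the free graded algebra on generators $\dn H$ of
degree $\dim H-1$, one for each face $H$, and write
\[
\dn^{\otimes k}(F_1\otimes\cdots\otimes F_k)=
(-1)^{\sum_i(k-i)\dim F_i}\,\dn F_1\cdots\dn F_k.
\]

\begin{definition}
A map $f:C_*(X)\rightarrow C_*(X)^{\otimes k}$ is \underline{carried} if
$f(H)\in C_*(H)^{\otimes k}$ for each face $H$. A \underline{diagonal} is a
carried chain map $C_*(X)\rightarrow C_*(X)^{\otimes2}$ that sends each vertex
$p$ to $p\otimes p$. Maps $\Delta_k:C_*(X)\rightarrow C_*(X)^{\otimes k}$ of
degree $k-2$, $k\geq2$, almost all zero, define an
\underline{$A_\infty$-coalgebra} if the derivation $D$ of $\Omega$ given by
\[
D\dn H=-\dn\partial H+\sum_{k\geq2}\dn^{\otimes k}\Delta_k(H)
\]
satisfies $D^2=0$.
\end{definition}

The part of $D^2=0$ in word length $k$ is the \emph{$k$-th relation}. It
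expresses $\partial\Delta_k-(-1)^k\Delta_k\partial$ in terms of
$\Delta_2,\ldots,\Delta_{k-1}$. The second relation says that $\partial$ is a
$\Delta_2$-coderivation. The third says that $\Delta_3$ is a homotopy between
$(\Delta_2\otimes1)\Delta_2$ and $(1\otimes\Delta_2)\Delta_2$. The conventions
of \cite[Section 7]{SU} are recovered by putting $\psi^1=\partial$ and
$\psi^k=(-1)^k\Delta_k$.

\begin{definition}\label{rigid}
A sequence $(F_1,\ldots,F_k)$, $k\geq1$, of faces of $H$ of positive dimension
is \underline{rigid} in $H$ if
\begin{enumerate}
\item $F_i=H^{x+t_iv}$ for some $x\in W^*$ and $t_1<\cdots<t_k$;
\item $\sum_i(\dim F_i-1)=\dim H-2$.
\end{enumerate}
\end{definition}

Condition (2) says that the sequence has excess one in the sense of \cite{AP}.
Call the string of a facet of $\Sigma(H)$ a \emph{facet string}.

\begin{proposition}\label{sub}
The rigid sequences in $H$ are the non-empty sequences obtained from facet
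strings by deleting a possibly empty set of edges. Each comes from exactly one
facet string.
\end{proposition}

\begin{proof}
Such sequences are rigid by Proposition \ref{factor}. Conversely, let $x$ be
as in Definition \ref{rigid}. Its string contains the $F_i$, and is not $(H)$
because $F_1\neq H$. So $\Sigma(H)^x$ is a proper face of dimension at least
$\dim H-2$. It is therefore a facet, and the other members of the string are
edges.

Suppose that $(x',t')$ gives the same sequence. Then $x$ and $x'$ are non-zero
on $L_H^0$ and vanish on the hyperplane $\bigoplus L_{F_i}^0$, so $x'=cx$ on
$L_H^0$ with $c\neq0$. The functional $y=(x'+t_1'v)-c(x+t_1v)$ is a multiple
of $v$ on $L_H$, so $H^y$ is $H$ or a vertex. If $c<0$, then $H^y=F_1$, which
is impossible. Thus $c>0$ and $\Sigma(H)^x=\Sigma(H)^{x'}$.
\end{proof}

Given a rigid sequence, choose $u\in L_H$ with $v(u)>0$ and $\nu\in L_H^0$
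with $x(\nu)>0$. List $u$, then $\nu$, then positive bases of
$L_{F_1}^0,\ldots,L_{F_k}^0$. Let $\eta(F_1,\ldots,F_k)=\pm1$ be the
orientation of this basis of $L_H$. It is the incidence number of the
corresponding facet of $\Sigma(H)$, so it is independent of the choices.

\begin{definition}
For a vertex $p$, put $\Delta_2(p)=p\otimes p$ and $\Delta_k(p)=0$ for
$k\geq3$. For $\dim H>0$ and $k\geq2$, define the \underline{higher diagonals}
by
\begin{equation}\label{formula}
\Delta_k(H)=\sum_{(F_1,\ldots,F_k)\text{ rigid in }H}
(-1)^{\sum_i(k-i)\dim F_i}\,\eta(F_1,\ldots,F_k)\,F_1\otimes\cdots\otimes F_k,
\end{equation}
to which we add the primitive terms $\min H\otimes H+H\otimes\max H$ when
$k=2$.
\end{definition}

A \emph{component} of a chain is a tensor product of faces with non-zero
coefficient. On $P_n$, the face $P_n^{x+tv}$ lists the lines
$s=x_i+v_it$ from bottom to top at abscissa $t$. This gives the description of
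the components in the introduction.

\begin{example}\label{hexagon}
On $P_3$ with $v_1>v_2>v_3$, the facet strings are $(12|3,\,2|13,\,23|1)$ and
$(1|23,\,13|2,\,3|12)$. Their subsequences of length two are the six
non-primitive components of $\Delta_P(\underline{3})$. With the orientation of
\cite{SU},
\[
\Delta_3(\underline{3})=12|3\otimes2|13\otimes23|1-1|23\otimes13|2\otimes3|12.
\]
\end{example}

\begin{example}
On $P_4$, a facet string consists of a $2$-face $A|B$ and $\#A\cdot\#B$ edges.
For $v$ near $(-2,-4,-8,-16)$ and $x=(0,0,1,1)$ we obtain
\[
(12|34,\ 2|14|3,\ 24|1|3,\ 4|2|13,\ 4|23|1).
\]
There are $8\binom{3}{k-1}+6\binom{4}{k-1}$ rigid sequences of length $k$.
Thus $\Delta_2$, $\Delta_3$, $\Delta_4$ and $\Delta_5$ have $50$, $60$, $32$
and $6$ components on the top cell, and $\Delta_k=0$ for $k\geq6$.
\end{example}

The main theorem follows from Lemmas \ref{dsquare} and \ref{Dsquare} below.

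\begin{theorem}\label{main}
For every convex polytope $X$ and every generic $v$, the carried maps
$\Delta_k$ make $(C_*(X),\partial,\Delta_2,\Delta_3,\ldots)$ an
$A_\infty$-coalgebra.
\end{theorem}

For $I\subseteq\underline{n}$, write $v(I)=\sum_{i\in I}v_i$.

\begin{corollary}\label{extends}
Let $v$ be generic for $P_n$. Suppose that $v(I)>v(J)$ whenever $I$ and $J$
are disjoint non-empty sets of equal size with $\max(I\cup J)\in J$; this holds
near $(-2,-4,\ldots,-2^n)$. Then $\Delta_2=\Delta_P$, so (\ref{formula})
extends $\Delta_P$ to an $A_\infty$-coalgebra structure.
\end{corollary}

The equality $\Delta_2=\Delta_P$ is checked in Section 6. To prove the theorem
we make the substitution that is customary for $1$-cells in a cobar
construction:
\[
\langle H\rangle=1+\dn H\ \text{ if }\dim H=1,\qquad
\langle H\rangle=\dn H\ \text{ if }\dim H\geq2.
\]
Let $\varphi_H:C_*(\Sigma(H))\rightarrow\Omega$ send the face with string
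$(G_1,\ldots,G_r)$ to $\langle G_1\rangle\cdots\langle G_r\rangle$. It
preserves degree by Proposition \ref{factor}. Let $d$ be the derivation of
$\Omega$ of degree $-1$ with $d\dn p=0$ for vertices $p$ and
\[
d\langle H\rangle=\varphi_H(\partial\Sigma(H))\quad\text{for }\dim H>0.
\]

\begin{lemma}\label{dsquare}
We have $d\varphi_H=\varphi_H\partial$, and hence $d^2=0$.
\end{lemma}

\begin{proof}
By Proposition \ref{factor}, a face of $\Sigma(H)$ is an oriented product
$\Sigma(G_1)\times\cdots\times\Sigma(G_r)$, and on its faces $\varphi_H$ is
the product of the $\varphi_{G_i}$. The boundary of a product of cells obeys
the same Leibniz rule as $d$. This gives the first assertion, and then
$d^2\langle H\rangle=\varphi_H(\partial^2\Sigma(H))=0$.
\end{proof}

\begin{lemma}\label{Dsquare}
Let $\dim H>0$, $a=\dn\min H$ and $b=\dn\max H$. Then
\begin{equation}\label{twist}
D\langle H\rangle=d\langle H\rangle+a\langle H\rangle
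+(-1)^{\dim H}\langle H\rangle b.
\end{equation}
Moreover, $D^2=0$.
\end{lemma}

\begin{proof}
\underline{\textit{Case 1}}: $\dim H=1$. There are no rigid sequences and
$d\langle H\rangle=0$. We have
$D\dn H=a-b+a\,\dn H-\dn H\,b=a\langle H\rangle-\langle H\rangle b$.

\underline{\textit{Case 2}}: $\dim H\geq2$. The primitive terms give the last
two terms of (\ref{twist}). Expand $d\langle H\rangle$ in the generators
$\dn F$. A constant term can arise only when $\dim H=2$, and then the two
endpoints of $\Sigma(H)$ contribute $1-1=0$. By Proposition \ref{sub}, the
remaining terms are $\eta(F_1,\ldots,F_k)\,\dn F_1\cdots\dn F_k$, one for each
rigid sequence. Those of length $k\geq2$ add up to
$\dn^{\otimes k}\Delta_k(H)$.

The rigid sequences of length one are the facets $F$ of $H$. In computing
$\eta(F)$ we may take $u\in L_F$. The vector $\nu$ points out of $H$ across
$F$, so the incidence number of $F$ in $H$ is the orientation of
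$(\nu,u,L_F^0)$, which is $-\eta(F)$. Thus the terms of length one add up to
$-\dn\partial H$. This proves (\ref{twist}).

If $w$ is the image of a face under $\varphi_H$, then by (\ref{ends}) the
intermediate vertices cancel in pairs in $Dw$, leaving
\[
Dw=dw+aw-(-1)^{|w|}wb.
\]
Apply this to $w=\langle H\rangle$, of degree $m$, and to the terms of $dw$.
Since $Da=a^2$, $Db=b^2$ and $d^2=0$, we obtain
\begin{align*}
D(dw)&=a\,dw+(-1)^m dw\,b,\\
D(aw)&=-a\,dw+(-1)^m awb,\\
D(-(-1)^m wb)&=-(-1)^m dw\,b-(-1)^m awb.
\end{align*}
The sum is $D^2w=0$. For a vertex $p$ we have
$D^2\dn p=(\dn p)^3-(\dn p)^3=0$. Since $D^2$ is a derivation, it vanishes.
\end{proof}

\section{Higher Diagonals on the Associahedra and Multiplihedra}

Let $Y\subset W$ be a polytope whose normal fan is refined by that of $X$, and
define $\theta(X^y)=Y^y$ on faces. Then $\theta(H^y)=(\theta H)^y$ and
$L_{\theta H}\subseteq L_H$. Every cone of the coarser fan contains a cone of
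the finer fan with the same span, so every flat of $Y$ is a flat of $X$. Thus
$v$ is generic for $Y$, and the faces of $Y$ are already oriented.

\begin{definition}
A face $H$ is \underline{degenerate} if $L_{\theta H}\neq L_H$. Put
$\theta_*H=0$ if $H$ is degenerate. Otherwise let $\theta_*H$ be $\theta H$
with the orientation of $H$.
\end{definition}

\begin{proposition}\label{project}
The map $\theta_*:C_*(X)\rightarrow C_*(Y)$ is a chain map, and
$\theta_*^{\otimes k}\Delta_k=\Delta_k\theta_*$ for all $k\geq2$.
\end{proposition}

\begin{proof}
The normal fan of $H$ refines that of $\theta H$. If $H$ is non-degenerate,
its non-degenerate facets correspond bijectively to the facets of $\theta H$
and have the same outer normals. If $\dim\theta H=\dim H-1$, exactly two
facets of $H$ are non-degenerate. They have opposite outer normals and both
map onto $\theta H$, so they cancel. If the dimension drops further, all
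facets are degenerate. Thus $\theta_*$ is a chain map.

The string of $x$ in $\theta H$ is obtained from its string in $H$ by applying
$\theta$ and deleting vertices. Hence the normal fan of $\Sigma(H)$ refines
that of $\Sigma(\theta H)$, and the first paragraph gives a chain map
$\sigma:C_*(\Sigma(H))\rightarrow C_*(\Sigma(\theta H))$. By Proposition
\ref{factor}, a face with string $(G_1,\ldots,G_r)$ is non-degenerate exactly
when each $G_i$ is non-degenerate or is an edge. In that case $\sigma$
preserves the product orientation.

Let $\Theta$ be the algebra map with $\Theta\dn G=\dn\theta_*G$. Then
$\Theta\langle G\rangle$ is $\langle\theta G\rangle$ if $G$ is non-degenerate,
$1$ if $G$ is a degenerate edge, and $0$ otherwise. Therefore
$\Theta\varphi_H=\varphi_{\theta H}\sigma$, and Lemma \ref{dsquare} gives
$\Theta d\langle H\rangle=d\Theta\langle H\rangle$. Since $\theta$ commutes
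with $\min$ and $\max$, formula (\ref{twist}) gives
$\Theta D\langle H\rangle=D\Theta\langle H\rangle$ in each of the three cases.
The same holds on vertices, so $\Theta D=D\Theta$.
\end{proof}

For $I\subseteq\underline{n}$, let $\triangle_I$ be the convex hull of the
$e_i$ with $i\in I$, and write $[i,j]=\{i,\ldots,j\}$. The multiplihedron
\cite{AD}, the associahedron \cite{Postnikov} and the cube are realized by
\begin{gather*}
J_n=\sum_{2\leq i\leq j\leq n}
\big(\triangle_{[i,j]}+\triangle_{\{1\}\cup[i,j]}\big),\\
K_{n+1}=\sum_{1\leq i\leq j\leq n}\triangle_{[i,j]},\qquad
I^{n-1}=\sum_{1\leq i<n}\triangle_{[i,i+1]}.
\end{gather*}
Up to translation, each is a Minkowski summand of the preceding one, and the
normal fan of $P_n$ refines all three. The resulting map
$P_n\rightarrow K_{n+1}$ is Tonks' projection \cite{Tonks}, and
$\rho:P_n\rightarrow I^{n-1}$ is the projection used in \cite{SU}.

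\begin{corollary}
The projections
\[
C_*(P_n)\rightarrow C_*(J_n)\rightarrow C_*(K_{n+1})\rightarrow C_*(I^{n-1})
\]
commute with every $\Delta_k$. For $v$ as in Corollary \ref{extends}, formula
(\ref{formula}) extends the diagonals induced by $\Delta_P$ on $J_n$ and
$K_{n+1}$ to $A_\infty$-coalgebra structures.
\end{corollary}

\begin{example}
The edge $13|2$ degenerates in $K_4$. By Example \ref{hexagon}, $\Delta_3$ has
a single component on the pentagon, the tensor product of the three edges of
its longer monotone path.
\end{example}

\section{Minimality of the Higher Diagonals}

In this section $X$ is a zonotope, that is, a Minkowski sum of segments. Its
flats are the subspaces spanned by edge directions, so a sum of flats is a
flat. The flat of $H^y$ is the largest flat in $L_H\cap\ker y$. The
\emph{type} of $F_1\otimes\cdots\otimes F_k$ is $(L_{F_1},\ldots,L_{F_k})$.

\begin{definition}
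A set $\{L_1,\ldots,L_k\}$ of $k\geq2$ non-zero flats with sum $L_H$ is
\underline{tight} in $H$ if
\[
\sum_{i\in S}(\dim L_i-1)\leq\dim\Big(\sum_{i\in S}L_i\Big)-2
\]
whenever $S\subseteq\underline{k}$ and $\#S\geq2$, with equality for
$S=\underline{k}$.
\end{definition}

\begin{proposition}\label{tight}
The flats of a rigid sequence of length $k\geq2$ form a tight set. Every tight
set arises from exactly two rigid sequences, which list it in opposite orders.
\end{proposition}

\begin{proof}
Take a rigid sequence, with $x$ and $t_i$ as in Definition \ref{rigid}, and
let $U=\sum_{i\in S}L_{F_i}$ with $\#S\geq2$. Since the $t_i$ are distinct,
$x|_U$ is not a multiple of $v|_U$. So $x$ is non-zero on $U^0$, and it
vanishes on $\bigoplus_{i\in S}L_{F_i}^0$. This gives the inequality. For
$S=\underline{k}$, rigidity forces $U=L_H$ and equality.

Conversely, given a tight set, consider the pairs
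$(x,t)\in L_H^*\oplus\mathbb{R}^k$ such that $x+t_iv$ vanishes on $L_i$ for
all $i$. They form a vector space $E$ of dimension at least
$\dim H+k-\sum\dim L_i=2$. Those with all $t_i$ equal form a line $E_0$.

Let $(x,t)\in E\setminus E_0$. Group the indices into classes $S_j$ according
to the value of $t_i$, and put $U_j=\sum_{i\in S_j}L_i$. Since $x$ is non-zero
on $L_H^0$, Lemma \ref{indep} and tightness give
\[
\dim H-2\ \geq\ \sum_j(\dim U_j-1)\ \geq\ \dim H-2+\#\{j:\#S_j\geq2\}.
\]
Thus the $t_i$ are distinct. In particular the equation $t_1=t_2$ cuts out
$E_0$, so $\dim E=2$. The flat of $F_i=H^{x+t_iv}$ contains $L_i$, and the
first inequality, applied to these flats, shows that it equals $L_i$. Listing
the $F_i$ by increasing $t_i$ gives a rigid sequence. Modulo $E_0$ and
positive scalars, the only elements of $E\setminus E_0$ are $\pm(x,t)$, and
they give opposite orders.
\end{proof}

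Consequently the number of components of $\Delta_k(H)$ does not depend on $v$,
and distinct components have distinct types. With the primitive terms
included, $\Delta_2(H)$ has one component for each ordered pair of flats with
$L\oplus L'=L_H$. For $H=P_n$ there are $2(n+1)^{n-2}$ such pairs \cite{DLPS}.

\begin{theorem}\label{minimal}
Let $X$ be a zonotope. If $k=2$, let $\Delta_k'$ be any diagonal on $X$. If
$k\geq3$, let $\Delta_k'$ be any carried map of degree $k-2$ that satisfies
the $k$-th relation together with $\Delta_2,\ldots,\Delta_{k-1}$. Then
$\Delta_k'(H)$ has at least as many components as $\Delta_k(H)$, for every
face $H$.
\end{theorem}

\begin{corollary}
Every diagonal on $P_n$ has at least $2(n+1)^{n-2}$ components on the top
cell, and $\Delta_P$ attains this bound.
\end{corollary}

Each type that occurs in $\Delta_k(H)$ occurs once, with coefficient $\pm1$,
and its flats span $L_H$. So Theorem \ref{minimal} follows from the next
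lemma.

\begin{lemma}\label{invariant}
If $L_1+\cdots+L_k=L_H$, then the coefficients of the components of type
$(L_1,\ldots,L_k)$ have the same sum in $\Delta_k'(H)$ as in $\Delta_k(H)$.
\end{lemma}

\begin{proof}
The map $z=\Delta_k'-\Delta_k$ is carried and satisfies
$\partial z=(-1)^kz\partial$. We construct a carried map $h$ with
$z=\partial h+(-1)^kh\partial$ by induction on the dimension of a face $G$.
The chain $z(G)-(-1)^kh(\partial G)$ is a cycle in $C_*(G)^{\otimes k}$. Its
degree is positive unless $k=2$ and $G$ is a vertex, in which case it is zero.
Since $G$ is contractible, this cycle is a boundary $\partial h(G)$.

Let $c_L$ be the cochain with value $1$ on faces with flat $L$ and $0$ on all
others. A face that has a facet with flat $L$ has exactly two, with opposite
incidence numbers. Hence $c_L$ is a cocycle, and
$c=c_{L_1}\otimes\cdots\otimes c_{L_k}$ vanishes on $\partial h(H)$. It also
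vanishes on $h(\partial H)$, because no proper face of $H$ has a flat
containing all the $L_i$. Thus $c(z(H))=0$.
\end{proof}

\section{Minimal Diagonals on the Permutahedra}

Call a diagonal on $P_n$ \emph{minimal} if it attains the bound of Theorem
\ref{minimal} on every face. In this section we find all minimal diagonals.

As in \cite{DLPS}, we represent the type of $F\otimes G$ by a bipartite graph.
It has a black vertex for each block of $F$, a white vertex for each block of
$G$, and an edge labeled $i$ joining the two blocks that contain $i$. A
dimension count shows that $L_F\oplus L_G=L_H$ exactly when this graph is a
forest whose trees have the blocks of $H$ as their edge sets. We call it an
\emph{$H$-forest}. To specify faces $F,G\subseteq H$ of this type is to order
the black vertices, and also the white vertices, of each tree linearly.

By Lemma \ref{invariant}, a diagonal $\Delta$ is minimal if and only if it has
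the following property:
\begin{itemize}
\item[(M)] For every face $H$, the chain $\Delta(H)\in C_*(H)^{\otimes2}$
consists of exactly one component for each $H$-forest, with the coefficient
that this type has in $\Delta_2(H)$.
\end{itemize}

A \emph{path} is a possibly empty word in distinct letters of $\underline{n}$,
together with an initial color; the color changes at each letter. Let
$\overline{p}$ denote the reverse of $p$, and let $T[a,b]$ be the path from
$a$ to $b$ in a tree $T$. A \emph{loop} is a non-empty path of even length.

\begin{definition}
A \underline{signature} is a function $\ep$ from loops to $\{\pm1\}$ such that
\begin{enumerate}
\item $\ep(\overline{p})=-\ep(p)$;
\item $\ep(pq)=\ep(qp)$;
\item $\ep(p\overline{q})=\ep(q\overline{r})=1$ implies
$\ep(p\overline{r})=1$, whenever the paths $p,q,r$ have pairwise disjoint sets
of letters, the same initial color and the same terminal color, and at most
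one of them is empty.
\end{enumerate}
\end{definition}

These axioms are modeled on Las Vergnas' description of single-element
extensions of oriented matroids, and Theorem \ref{classify} is analogous to
the Bohne--Dress theorem on zonotopal tilings; see \cite{OM} for both. Neither
result is used below.

Given $\ep$ and distinct vertices $a,b$ of the same color in a tree $T$, let
$a$ precede $b$ when $\ep(T[a,b])=1$. This is a linear order: apply axiom (3)
to the paths from three vertices to their median, the vertex common to the
three paths between them. Let $\Delta_\ep$ be the linear map with property (M)
whose components are ordered in this way.

\begin{theorem}\label{classify}
The assignment $\ep\mapsto\Delta_\ep$ is a bijection from signatures on
$\underline{n}$ to minimal diagonals on $P_n$.
\end{theorem}

We first restate the chain map condition for a linear map $\Delta$ with
property (M). Every term of $\partial\Delta(H)$ or $\Delta(\partial H)$ has as
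its type a forest $\Gamma$ of the following form: the edge sets of its trees
are the blocks of $H$, except that one block $A\cup B$ is divided between two
trees $S$ and $T$, with edge sets $A$ and $B$. Fix such a pair $(H,\Gamma)$.

A \emph{state} is a pair of faces of $H$ of type $\Gamma$. Let $H^-$ and $H^+$
be the facets of $H$ in which $A\cup B$ is replaced by $A|B$ and by $B|A$, and
let $N^{\pm}$ be the state that occurs in $\Delta(H^{\pm})$. A \emph{junction}
is a pair $j=(a,a')$ of vertices $a\in S$ and $a'\in T$ of the same color.
Identifying them gives an $H$-forest $\Gamma/j$. In the component of
$\Delta(H)$ of this type, split the block $a\cup a'$ as $a|a'$ and as $a'|a$.
Call the resulting states $N_j^-$ and $N_j^+$.

\begin{lemma}\label{line}
A map $\Delta$ with property (M) is a chain map if and only if, for every
$(H,\Gamma)$, the junctions can be listed as $j_1,\ldots,j_m$ so that
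\begin{equation}\label{walk}
N^-=N_{j_1}^-,\qquad N_{j_i}^+=N_{j_{i+1}}^-\ \ (i<m),\qquad N_{j_m}^+=N^+.
\end{equation}
\end{lemma}

\begin{proof}
The part of $\partial\Delta(H)-\Delta(\partial H)$ of type $\Gamma$ is
\begin{equation}\label{part}
\sum_j\kappa_j(N_j^+-N_j^-)-\kappa(N^+-N^-)
\end{equation}
for certain signs $\kappa_j$ and $\kappa$. Here we use that opposite facets
have opposite incidence numbers, and that $H^-$ and $H^+$ are translates of
each other. The signs do not depend on $\Delta$, because an incidence number
depends only on the flat of a face and the way a block is split.

The states $N_j^{\pm}$ differ only in the order of the two vertices of $j$. So
for $j=(a,a')$, the coefficients in (\ref{part}) of the states in which $a'$
precedes $a$ add up to $\kappa_j-\kappa$. Since (\ref{part}) vanishes for
$\Delta=\Delta_2$, all $\kappa_j=\kappa$. Hence (\ref{walk}) makes
(\ref{part}) vanish.

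Conversely, if (\ref{part}) vanishes, then $N^-$ and $N^+$ are connected in
the graph on states with one edge from $N_j^-$ to $N_j^+$ for each $j$. A
simple path from $N^-$ to $N^+$ must reverse the order of every junction. It
therefore uses every edge once, in the forward direction, and this is
(\ref{walk}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
\underline{\textit{Step 1}}: \textit{$\Delta_\ep$ is a diagonal.} Given
$(H,\Gamma)$, list $(a,a')$ before $(b,b')$ when $\ep(S[b,a]\,T[a',b'])=1$. By
axioms (1) and (2), exactly one of two distinct junctions comes first. Given
three junctions $(a_i,a_i')$, let $o\in S$ and $o'\in T$ be the medians of the
$a_i$ and of the $a_i'$, and put $p_i=S[o,a_i]\,T[a_i',o']$. By axiom (2),
$(a_i,a_i')$ is listed before $(a_\ell,a_\ell')$ exactly when
$\ep(p_i\overline{p_\ell})=1$. The $p_i$ satisfy the hypotheses of axiom (3),
so the listing is a linear order.

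For $j=(a,a')$, the path from $b\in S$ to $b'\in T$ in $\Gamma/j$ is
$S[b,a]\,T[a',b']$. Thus $N_j^-$ is the state in which each tree of $\Gamma$
is ordered by $\ep$, and $b'$ precedes $b$ exactly for the junctions $(b,b')$
listed before $j$. In $N_j^+$ the junction $j$ is reversed as well. This gives
(\ref{walk}).

\underline{\textit{Step 2}}: \textit{A minimal diagonal $\Delta$ determines a
function $\ep$ on loops.} By (\ref{walk}), for every $(H,\Gamma)$:
\begin{itemize}
\item[(a)] Two vertices of one color in the same tree of $\Gamma$ have the
same order in $N^-$, in $N^+$, and in the component of each type $\Gamma/j$.
\item[(b)] For a junction $(b,b')\neq j$, the vertex $b$ precedes $b'$ in the
component of type $\Gamma/j$ exactly when $j$ is listed before $(b,b')$.
\end{itemize}
Given a loop $p$, choose a face $H$ and an $H$-forest that contains $p$ as a
path. Put $\ep(p)=1$ if the initial vertex of $p$ precedes its terminal vertex
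in the corresponding component of $\Delta(H)$, and $\ep(p)=-1$ otherwise.

By (a), this value is unchanged if we cut a tree in two at a vertex, leaving
$p$ intact, and pass to $H^-$ or $H^+$. Repeated cutting leads to the forest
that consists of $p$ and isolated edges. Any two faces that admit this forest
are related by transpositions of adjacent blocks, and each transposition
replaces some $H^-$ by $H^+$. By (a) again, $\ep(p)$ is independent of the
choices.

\underline{\textit{Step 3}}: \textit{$\ep$ is a signature.} Axiom (1) is
clear. For axiom (3), join $p,q,r$ at their terminal vertices to form a tree;
their three initial vertices are linearly ordered. For axiom (2), we may
assume that $p$ and $q$ are non-empty. Let $S$ be the path $p$ from $a$ to
$b$, let $T$ be the path $q$ from $b'$ to $a'$, and let the other trees of
$\Gamma$ be single edges. By (b), each of the conditions $\ep(pq)=1$ and
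$\ep(qp)=1$ says that $(b,b')$ is listed before $(a,a')$.

By construction $\Delta=\Delta_\ep$, and Step 2 recovers any signature $\ep$
from $\Delta_\ep$.
\end{proof}

Let $I(p)$ be the set of letters of $p$ traversed from black to white, and
$J(p)$ the set of the others. Every component of $\Delta_2(H)$ can be written
$H^y\otimes H^{y+v}$. Then $y$ is constant on black blocks and $y+v$ on white
blocks. Along a path $p$ between vertices of one color, this constant changes
by $v(I(p))-v(J(p))$. So $\Delta_2$ has the signature
\[
\ep_v(p)=\operatorname{sign}\big(v(I(p))-v(J(p))\big).
\]
Generic functionals near $(-2^i)_i$ and near $(2^{-i})_i$ give, respectively,
\[
\ep_{SU}(p)=1\iff\max p\in J(p),\qquad\ep_{LA}(p)=1\iff\min p\in I(p),
\]
where $\max p$ and $\min p$ are the largest and smallest letters of $p$.

\begin{proof}[Proof of Corollary \ref{extends}]
Here $\ep_v=\ep_{SU}$. By \cite{DLPS}, the components of
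$\Delta_P(\underline{n})$ are the pairs whose graph is a tree and in which the
largest letter on the path from each block to the next is traversed from white
to black. On proper faces $\Delta_P$ is defined block by block. Thus
$\Delta_P$ and $\Delta_2$ have the same components on every face. Both are
diagonals, so their coefficients agree by Lemma \ref{invariant}.
\end{proof}

The projection $\rho$ carries $\Delta_P$ to the standard diagonal on the cube
\cite{SU}. Call a diagonal \emph{cubical} if $\rho$ carries it to the same
diagonal.

\begin{corollary}\label{many}
The diagonal $\Delta_\ep$ is cubical if and only if $\ep$ agrees with
$\ep_{SU}$ on the two-letter loops with letters $i,i+1$. For $n\leq3$, the
only minimal cubical diagonal is $\Delta_P$. For $n\geq4$ and
$m=\lfloor n/2\rfloor$ there are at least $2^{m!(m-1)!}$ of them, while at most
$3^{n^2}$ signatures have the form $\ep_v$.
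\end{corollary}

\begin{proof}
A face is non-degenerate under $\rho$ when its blocks are intervals, and its
image then records the relative position of $i$ and $i+1$ for each $i$. Let
$F\otimes G$ be a component of $\Delta_\ep(H)$ with both factors
non-degenerate. If $i$ and $i+1$ share a block of $H$, they share a block in
exactly one of $F$ and $G$, and a two-letter loop orders them in the other. So
$(\rho_*\otimes\rho_*)\Delta_\ep$ depends only on the stated values of $\ep$,
and its values on edges determine them. This proves the first assertion. For
$n\leq3$ these values determine $\ep$ by axiom (3).

For $m\geq2$, split $\underline{2m}$ into sets $I$ and $J$ of size $m$ with
$1,2m\in I$. The form $v(I)-v(J)$ is positive at $(2^{-i})_i$ and negative at
$(-2^i)_i$. So there is a strictly decreasing vector $w$ with $w(I)=w(J)$, and
we may choose it so that no other pair of disjoint non-empty sets has equal
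sums. Put $\ep=\ep_w$ wherever the latter is non-zero. Up to rotation there
are $m!(m-1)!$ loops with $I(p)=I$ and $J(p)=J$. Give them arbitrary signs and
extend by axioms (1) and (2).

The three loops in axiom (3) have distinct sets of letters, so
$w(I(\cdot))-w(J(\cdot))$ vanishes on at most one of them. If the first two
have sign $1$, its values on them are non-negative and not both zero. Its
value on the third is their sum, so axiom (3) holds.

Finally, $\ep_v$ depends only on the region containing $v$ in an arrangement
of fewer than $3^n$ hyperplanes in $\mathbb{R}^n$.
\end{proof}

A family of diagonals, one on each $P_n$, is \emph{comultiplicative} if its
value on each face $U_1|\cdots|U_p$ is the product of its values on the
$P_{\#U_i}$, under the increasing bijections
$U_i\cong\underline{\#U_i}$. The next theorem was proved for geometric
diagonals in \cite{DLPS}.

\begin{theorem}\label{four}
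There are exactly four comultiplicative families of minimal diagonals. Their
signatures are $\pm\ep_{SU}$ and $\pm\ep_{LA}$. Exactly two are cubical,
namely $\Delta_P$ and the diagonal of Laplante-Anfossi \cite{LA}.
\end{theorem}

\begin{proof}
These four families are comultiplicative \cite{DLPS}, and the last assertion
follows from Corollary \ref{many}. Conversely, in a comultiplicative family
$\ep(p)$ depends only on the initial color and the relative order of the
letters of $p$. We may therefore allow rational letters. Write loops as
$i_1j_1\cdots i_mj_m$, starting from black, and call those of sign $1$
positive. After replacing $\ep$ by $-\ep$ if necessary, $ij$ is positive
exactly when $i<j$.

A positive loop stays positive when a letter $i\in I(p)$ is replaced by an
unused letter $i'<i$. Indeed, rotate it into the form $iu$ and apply axiom (3)
to $i'$, $i$ and $\overline{u}$. Similarly, a letter $j\in J(p)$ may be
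replaced by an unused $j'>j$: write the loop as $uj$ and use $u$,
$\overline{j}$ and $\overline{j'}$.

\underline{\textit{Case 1}}: $\ep(1243)=1$. We show by induction on $m$ that a
loop whose smallest letter is $i_1$ is positive. This holds for $m=1$. For
$m=2$, choose $j_1'<j_2'$ just above $i_1$, and $i_2'$ above all letters. Then
$i_1j_1'i_2'j_2'$ has the pattern $1243$, and three replacements lead to
$i_1j_1i_2j_2$. For $m>2$, write the loop as $i_1j_1i_2u$ and choose $h$ just
above $i_1$. The loops $i_1j_1i_2h$ and $hu$ are positive by induction. Now
apply axiom (3) to $i_1j_1i_2$, $h$ and $\overline{u}$. By axioms (1) and (2),
$\ep=\ep_{LA}$.

\underline{\textit{Case 2}}: $\ep(1243)=-1$. Let $p^*$ be $p$ with all letters
negated, and put $\ep'(p)=-\ep(p^*)$. This is a signature with $\ep'(12)=1$
and $\ep'(1243)=-\ep(4312)=-\ep(1243)=1$. By Case 1, $\ep'=\ep_{LA}$, and
hence $\ep=\ep_{SU}$.
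\end{proof}

\section{Application: Cochains on Permutahedral Complexes}

Since the $\Delta_k$ are carried, they restrict to every subcomplex $Z$ of a
polytope. Their duals make the cellular cochains $C^*(Z)$ an
$A_\infty$-algebra.

\begin{proposition}
This $A_\infty$-algebra is quasi-isomorphic to the simplicial cochain algebra
of the barycentric subdivision $\operatorname{sd}Z$.
\end{proposition}

\begin{proof}
Give $C_*(\operatorname{sd}Z)$ the Alexander--Whitney diagonal and let $f_1$
be the subdivision map. We extend $f_1$ to an $A_\infty$-map $\{f_k\}$ with
$f_k(H)\in C_*(\operatorname{sd}H)^{\otimes k}$, by induction on $k$ and then
on $\dim H$. As usual, the defining equation prescribes $\partial f_k(H)$ as a
cycle of degree $\dim H+k-2$ in $C_*(\operatorname{sd}H)^{\otimes k}$. In
degree zero this cycle is $p\otimes p-p\otimes p=0$. In positive degree it
bounds, because $H$ is contractible. The duals of the $f_k$ form the required
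quasi-isomorphism.
\end{proof}

Let $\mathcal{K}$ be a simplicial complex with vertex set $\underline{n}$.
Panov and Tril \cite{PT} showed that the complement in $\mathbb{R}^n$ of the
subspaces $x_{i_1}=\cdots=x_{i_r}$, where
$\{i_1,\ldots,i_r\}\notin\mathcal{K}$, deformation retracts onto the union of
the faces $U_1|\cdots|U_p\subset P_n$ with all $U_i\in\mathcal{K}$. They
described its cup product by means of $\Delta_P$. Formula (\ref{formula})
extends their description to a finite $A_\infty$-model of the integral cochain
algebra of this complement.

\end{document}
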